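\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\HH{\mathbb{H}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\Hex{\mathcal{H}}
\def\K{\mathcal{K}}
\def\Inv{\mathcal{P}}
\def\SL{\mathrm{SL}(2,\mathbb{Z})}
\def\Re{\operatorname{Re}}

\begin{document}
\title{A stable norm attached to modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\not\equiv0$ be a weakly holomorphic modular function for $\SL$ with $f(e^{it})\geq0$ for $\pi/3\leq t\leq 2\pi/3$. We prove that the Markov geodesics on the modular torus minimize the real part of the cycle integral of $f$ among all closed geodesics in their homology class. The minima define a strictly convex norm, which has corners exactly in the rational directions. We deduce that the joint range of the homological velocity and the Lyapunov exponent $\Lambda_f$ of Bengoechea, Herrero and Imamo\={g}lu is an explicit convex body, and we determine the Hausdorff dimension of the level sets. Their theorems on the range and the convexity of $\Lambda_f$ describe a projection and an edge of this body. We also show that the triangle inequality behind the classical case $f=1$ fails for every non-constant $f$.
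\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $f\not\equiv 0$ is a weakly holomorphic modular function for $\SL$ which is real and non-negative on the arc $\{e^{it}:\pi/3\leq t\leq2\pi/3\}$. For a hyperbolic element $A$ of $\Gamma:=\mathrm{PSL}(2,\Z)$, the cycle integral $I_f(A)$ is the integral of $f$, with respect to hyperbolic length, over one period of $A$ on its axis. We put $I_f(A):=0$ for the other elements. Let $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V:=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. For an irrational $x=[a_1;a_2,\ldots]>0$, let $A_n$ be the product of the first $n$ letters of the infinite word $T^{a_1}V^{a_2}T^{a_3}\cdots$.

Generalizing work of Spalding and Veselov \cite{SV17} on the case $f=1$, and motivated by conjectures of Kaneko \cite{Kan09} on the case $f=j$, Bengoechea, Herrero and Imamo\={g}lu introduced in \cite{BHI25a} the \emph{Lyapunov exponent}
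\[\Lambda_f(x):=\limsup_{n\to\infty}\frac{\Re I_f(A_n)}{n}.\]
It extends to a $\mathrm{GL}(2,\Z)$-invariant function on $\mathbb{P}^1(\R)$ that vanishes almost everywhere. Their main results \cite[Theorems 1.7--1.9]{BHI25a} are as follows:
\begin{itemize}
\item The range of $\Lambda_f$ is $[0,\Lambda_f(\phi)]$, where $\phi=\frac{1+\sqrt5}{2}$.
\item Let $w(p/q)$, for $p/q\in[0,1/2]$, be the Farey parametrization of the Markov irrationalities, with $w(0)=\phi$ and $w(1/2)=\psi:=1+\sqrt2$. Then $p/q\mapsto\Lambda_f(w(p/q))$ extends to a continuous, decreasing and convex function $\tilde\Lambda_f$ on $[0,1/2]$.
\end{itemize}

The second result compares Markov irrationalities with one another. For $f=1$ much more is known. The Markov irrationalities correspond to the simple closed geodesics on the \emph{modular torus} $\TT:=\Gamma'\backslash\HH$, where $\Gamma'$ is the commutator subgroup of $\Gamma$ \cite{Coh55,Ser85}. These are the shortest curves in their homology classes, and their lengths define the \emph{stable norm} on $H_1(\TT,\R)$ \cite{MR95}. The function $\tilde\Lambda_1$ is the restriction of this norm to a segment \cite{SoV19}. It is pointed out in \cite{BHI25a} that no such norm is apparent for general $f$. We prove that it exists, and use it to strengthen both results above.

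We need a coordinate on homology. Put $\zeta:=e^{i\pi/3}$ and let $T$ and $V$ act on $\C$ by the affine maps $u\mapsto1+\zeta u$ and $u\mapsto 1+\zeta^{-1}u$. Then $TV^{-1}$ and $TV^{-1}T$ act as rotations of orders $3$ and $2$, so we obtain an action of $\Gamma$. Denote by $z(A)$ the image of $0$ under $A$. If $A$ is a word in $T$ and $V$, then $z(A)$ is the endpoint of a walk on the honeycomb lattice that turns left at each $T$ and right at each $V$. The elements acting by translations form the group $\Gamma'$, which is freely generated by
\[P:=TV\quad\text{and}\quad Q:=VT.\]
Since $z(P)=1+\zeta$ and $z(Q)=1+\zeta^{-1}$, the map $z$ identifies $H_1(\TT,\Z)$ with a lattice in $\C$. For $s\in[0,1]$ we put
\[v_s:=\tfrac12\big(s\,z(P)+(1-s)\,z(Q)\big).\]
These points form one side of the regular hexagon $\Hex$ with vertices $\zeta^kv_0$, which we regard as a closed convex set. Our first theorem is the following.

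\begin{theorem}\label{thm:norm}
There is a strictly convex norm $\|\cdot\|_f$ on $\C=H_1(\TT,\R)$, invariant under complex conjugation and under multiplication by $\zeta$, such that $\|v_s\|_f=\tilde\Lambda_f(s)$ for $s\in[0,1/2]$ and
\[\Re I_f(A)\geq\|z(A)\|_f\quad\text{for every hyperbolic }A\in\Gamma'.\]
Equality holds if and only if the closed geodesic of $A$ on $\TT$ is simple or is an iterate of a simple one.
\end{theorem}

By the triangle inequality, the same lower bound holds for finite unions of closed geodesics. Thus $\|\cdot\|_f$ is the stable norm of $\Re I_f$.

We now turn to arbitrary real numbers. We call $\lim z(A_n)/n$, when it exists, the \emph{velocity} of $x$. Let $E_f(v,\lambda)$ be the set of irrational $x>0$ with velocity $v$ and $\Lambda_f(x)=\lambda$, and define the convex body
\[\K_f:=\big\{(v,\lambda)\in\Hex\times\R:\ \|v\|_f\leq\lambda\leq\Lambda_f(\phi)\big\}.\]

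\begin{theorem}\label{thm:range}
The set $E_f(v,\lambda)$ is non-empty if and only if $(v,\lambda)\in\K_f$. Moreover, every irrational $x>0$ satisfies
\[\limsup_{n\to\infty}\frac{\|z(A_n)\|_f}{n}\leq\Lambda_f(x)\leq\Lambda_f(\phi).\]
\end{theorem}

The projection of $\K_f$ to the $\lambda$-axis is the range $[0,\Lambda_f(\phi)]$, and the lower edge of $\K_f$ above half a side of $\Hex$ is the graph of $\tilde\Lambda_f$. The next theorem says how often each value is attained. An exact formula for the dimension of $E_f(v,\lambda)$ is given in \eqref{eq:dimension}.

\begin{theorem}\label{thm:dimension}
For $(v,\lambda)\in\K_f$, the set $E_f(v,\lambda)$ has positive Hausdorff dimension if and only if $\|v\|_f<\lambda<\Lambda_f(\phi)$ or $(v,\lambda)=(0,0)$. Moreover,
\[\lambda\mapsto\dim_H\{x:\Lambda_f(x)=\lambda\}\]
is a decreasing homeomorphism from $[0,\Lambda_f(\phi)]$ onto $[0,1]$.
\end{theorem}

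For $f=1$ the last statement is essentially due to Kesseb\"ohmer and Stratmann \cite{KS07a}, and we use their result at one step. They studied homological spectra normalized by hyperbolic length in \cite{KS07b}.

We also determine the regularity of the norm.

\begin{theorem}\label{thm:regularity}
The norm $\|\cdot\|_f$ is differentiable at $v\neq0$ if and only if the line $\R v$ contains no non-zero integral class. In particular, $\tilde\Lambda_f$ is differentiable at $s\in(0,1/2)$ if and only if $s$ is irrational. Its second derivative on $(0,1/2)$, in the sense of distributions, is a sum of positive point masses, one at each rational number.
\end{theorem}

For $f=1$ the differentiability statement is due to McShane and Rivin, and to Sorrentino and Veselov, who derive it from a theorem of Bangert; see \cite{SoV19}. The strict convexity of $\tilde\Lambda_f$ is already implicit in \cite[Theorem 6.5]{BHI25a}.

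The classical proof of Theorem \ref{thm:norm} for $f=1$ shortens a curve by resolving its crossings. It is natural to ask whether $\Re I_f$ always decreases under this operation; such smoothing inequalities are the key property in the characterization of intersection numbers with geodesic currents in \cite{MT26}. Our last theorem answers this question.

\begin{theorem}\label{thm:crossing}
The inequality $\Re I_f(AB)\leq\Re I_f(A)+\Re I_f(B)$ holds for all hyperbolic $A,B\in\Gamma$ with crossing axes if and only if $f$ is constant.
\end{theorem}

\begin{remark}
The sign condition on $f$ cannot be weakened to the positivity of $\Re I_f$. For $f=j-700$ one has $\Re I_f(A)>0$ for all hyperbolic $A$, by \cite[Theorem 1.1]{BHI25b}. However, the values of $\Lambda_j$ given in \cite{BHI25a} yield $\Lambda_f(\phi)=6.08\ldots$ and $\Lambda_f(\psi)=8.71\ldots$, so that $\Re I_f(PQ)>\Re I_f(P)+\Re I_f(Q)$.
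\end{remark}

Since crossings cannot be resolved, we construct the supporting lines of the norm directly. A formula from \cite{BI20,BHI25a} expresses $\Re I_f$ as a Birkhoff sum, a point of view also taken by Matsusaka \cite{Mat26} for a different purpose. On words in $P$ and $Q$ we identify the minimizers with Sturmian words by means of a calibrated sub-action. This method goes back to Bousch \cite{Bou00}; see \cite{JP18} for its use with pairs of matrices. The main new step is to extend the sub-action so that it controls all words in $T$ and $V$, including those whose geodesics go deep into the cusp.

\subsection{Outline of the paper}
Section \ref{sec:cycle} rewrites cycle integrals in terms of invariant measures. Section \ref{sec:sturm} treats words in $P$ and $Q$, and Section \ref{sec:all} treats general words and proves Theorem \ref{thm:norm}. Theorems \ref{thm:range} and \ref{thm:dimension} are proved in Section \ref{sec:values}, and Theorems \ref{thm:regularity} and \ref{thm:crossing} in Sections \ref{sec:diff} and \ref{sec:crossing}. The appendix contains the proof of an elementary lemma.

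\section{Cycle integrals}\label{sec:cycle}

\subsection{A formula for $\Re I_f$}

From now on matrices act on $[0,\infty]$ by fractional linear transformations. Define
\begin{equation}\label{eq:F}
F(x):=\int_{\pi/3}^{2\pi/3}f(e^{it})\frac{x\sin t}{1+x^2-2x\cos t}\,dt=\Re\int_{\zeta}^{\zeta^2}\frac{f(\tau)}{\tau-x}\,d\tau,
\end{equation}
and $F(\infty):=0$. The \emph{cost} of a word $W=\omega_1\cdots\omega_n$ in $T,V$ at a point $x\in[0,\infty]$ is
\[C(W,x):=\sum_{k=1}^nF(\omega_k\cdots\omega_nx).\]
It satisfies $C(WW',x)=C(W,W'x)+C(W',x)$. Let $x_W:=\lim_{k\to\infty}W^k(1)$ and $S(W):=C(W,x_W)$. The number $S(W)$ is invariant under cyclic permutations of $W$. The formula of \cite[Section 2.5]{BHI25a} reads
\begin{equation}\label{eq:formula}
\Re I_f(W)=S(W)+S(W^t).
\end{equation}
Here the transpose $W^t$ is obtained by reversing $W$ and exchanging $T$ and $V$. Both sides vanish if $W$ is a power of a single letter.

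Our theorems are unaffected by multiplying $f$ by a positive constant, so we assume that $F(\phi)=1$. Then $\Lambda_f(\phi)=2$.

\begin{lemma}\label{lem:F}
The function $F$ is continuous on $[0,\infty]$ and has the following properties:
\begin{enumerate}
\item[$(i)$] $F(1/x)=F(x)$, and $F$ is strictly decreasing on $[1,\infty]$.
\item[$(ii)$] $F(u)+F(1+1/u)$ is strictly decreasing for $u\in[4/3,\infty]$.
\item[$(iii)$] $F(u)+F(1+1/u)+F(2+1/u)$ is strictly decreasing for $u\in[3/2,3]$.
\item[$(iv)$] $F(x)\geq1.78/x$ for $x\geq4$, and the following bounds hold:
\[\begin{array}{c|ccccccc}
x&1&3-\phi&3/2&2&4-\phi&1+\phi&3\\ \hline
F(x)\geq&1.118&1.061&1.032&0.851&0.731&0.670&0.589\\
F(x)\leq&1.193&1.098&1.050&0.895&0.799&0.746&0.671
\end{array}\]
\end{enumerate}
\end{lemma}

Items $(i)$ and $(ii)$, and item $(iii)$ with $[\phi,\infty)$ in place of $[3/2,3]$, come from \cite[Lemmas 2.13, 4.2 and 5.3]{BHI25a}. We prove the whole lemma in the appendix.

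With $u=1+1/x$ we have $C(P,x)=C(Q,1/x)=F(u)+F(1+1/u)$. This is at least $F(1)$ if $u\geq4/3$, by $(ii)$, and at least $2F(2)$ otherwise. Hence
\begin{equation}\label{eq:mixed}
C(P,x),\ C(Q,x)\geq1.118\quad\text{for all }x\in[0,\infty].
\end{equation}

\subsection{Invariant measures}

Let $\Omega$ be the compact space of sequences $d=(d_n)_{n\in\Z}$ in $\Z/6\Z$ with $d_n-d_{n-1}=\pm1$, and let $\sigma$ be the left shift. We call the $d_n$ \emph{directions}. The \emph{letters} of $d$ are $\omega_n=T$ if $d_n-d_{n-1}=1$, and $\omega_n=V$ otherwise. If $d_0=0$, then
\begin{equation}\label{eq:z}
z(\omega_1\cdots\omega_n)=\zeta^{d_0}+\cdots+\zeta^{d_{n-1}}.
\end{equation}
We measure lengths on $[0,\infty]$ in the coordinate $x/(x+1)$. For a word $W$ of length $n$, the interval $[W]:=W([0,\infty])$ has length at most $1/(n+1)$. Therefore $x(d):=\lim\omega_1\cdots\omega_n(1)$ is a continuous function of the letters of $d$. Let $\iota$ be the reversal $(\iota d)_n:=d_{-n}$ and put
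\[\Phi_f(d):=F(x(d))+F(x(\iota d)).\]

\begin{lemma}\label{lem:birkhoff}
Uniformly for $d\in\Omega$, the word $W=\omega_1\cdots\omega_n$ satisfies
\[\Re I_f(W)=\sum_{k=0}^{n-1}\Phi_f(\sigma^kd)+o(n)\quad\text{and}\quad-\log\operatorname{length}[W]=I_1(W)+o(n).\]
\end{lemma}
\begin{proof}
If the letters of $d$ have period $n$, the first formula holds with no error, by \eqref{eq:formula}. Since $\Phi_f$ is a uniformly continuous function of the letters, changing the letters outside $W$ changes the sum by $o(n)$. In the coordinate $x/(x+1)$, the maps $T$ and $V$ have continuous positive derivatives. By the chain rule and uniform continuity, the logarithm of the derivative of $W$ varies by $o(n)$ over the whole interval. At $x_W$ it equals $-I_1(W)$. This gives the second formula.
\end{proof}

Let $\Inv$ be the compact convex set of $\sigma$-invariant probability measures on $\Omega$. For $\mu\in\Inv$ we define
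\[v(\mu):=\int\zeta^{d_0}\,d\mu,\qquad\lambda_f(\mu):=\int\Phi_f\,d\mu,\]
and denote by $h(\mu)$ its entropy. These functions are affine, $v$ and $\lambda_f$ are continuous, and $h$ is upper semicontinuous. The reversal preserves $v$. The \emph{rotation} $d\mapsto d+1$ preserves $x(d)$ and $\lambda_f$, and multiplies $v$ by $\zeta$. We write $\nu_T$ and $\nu_V$ for the measures on the two periodic orbits with constant letters. Both have $v=0$, $\lambda_f=0$ and $h=0$.

\section{Minimum over words in $P$ and $Q$}\label{sec:sturm}

\subsection{A calibrated sub-action}

Put $J:=[1/2,2]$. The increasing maps $P$ and $Q$ send $[0,\infty]$ into $J$. On $J$ their derivatives are at most $4/9$, and $P(J)=[4/3,5/3]$ lies to the right of $Q(J)=[3/5,3/4]$. Let $\mathcal G$ be the set of functions $g:J\to\R$ such that
\begin{equation}\label{eq:cone}
g-F\circ T\text{ is non-decreasing}\quad\text{and}\quad g-F\circ V\text{ is non-increasing}.
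\end{equation}
Note that $F\circ T$ is decreasing and $F\circ V$ is increasing. For $g\in\mathcal G$ and $M\in\{P,Q\}$ put
\[H_M(x):=C(M,x)+g(Mx)\qquad(x\in[0,\infty]).\]
We will often use the \emph{symmetry} that exchanges $T$ with $V$, $P$ with $Q$, and $x$ with $1/x$. It preserves $\mathcal G$.

\begin{lemma}\label{lem:subaction}
For every $\delta\in\R$ there are $g\in\mathcal G$ and $\alpha,\beta\in\R$ with $\alpha-\beta=\delta$ and
\[g=\min\{H_P-\alpha,\ H_Q-\beta\}\quad\text{on }J.\]
Moreover, $\Delta:=H_P-H_Q-\delta$ is strictly increasing on $J$, and $\Delta(\phi)\leq0.538-\delta$.
\end{lemma}
\begin{proof}
Let $g\in\mathcal G$, $x\in J$ and $u=1+1/x\in[3/2,3]$. Then
\[H_P(x)=F(u)+F(1+1/u)+F(2+1/u)+(g-F\circ T)(Px)\]
is strictly increasing in $x$, by Lemma \ref{lem:F}$(iii)$. On the other hand,
\[H_P-F\circ V=(F+F\circ V)\circ P+(g-F\circ V)\circ P\]
is non-increasing on $J$, by Lemma \ref{lem:F}$(ii)$. Hence $H_P|_J\in\mathcal G$. By symmetry, $H_Q|_J$ is strictly decreasing and belongs to $\mathcal G$. It follows that $Lg:=\min\{H_P-\delta,H_Q\}|_J\in\mathcal G$.

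The functions in $\mathcal G$ are uniformly Lipschitz, so those vanishing at $1$ form a non-empty compact convex subset of the space of continuous functions on $J$. By Schauder's theorem, $g\mapsto Lg-(Lg)(1)$ has a fixed point. We take $\beta:=(Lg)(1)$ and $\alpha:=\beta+\delta$.

Finally, $Q\phi=1/(3-\phi)$, and \eqref{eq:cone} gives $g(\phi)-g(Q\phi)\leq1-F(4-\phi)$. Therefore
\[H_P(\phi)-H_Q(\phi)\leq3-F(1+\phi)-F(3-\phi)-F(4-\phi)\leq0.538.\qedhere\]
\end{proof}

Let $\xi=\xi_\delta:\C\to\R$ be the real linear form with $\xi(z(P))=\alpha$ and $\xi(z(Q))=\beta$. For a word $W$ we define
\begin{equation}\label{eq:R}
R(W,x):=C(W,x)-\xi(z(W))+g(Wx)-g(x)
\end{equation}
whenever $g$ is defined at $x$ and $Wx$. On $J$ we have $R(P,\cdot)=\Delta^+$ and $R(Q,\cdot)=\Delta^-$, where $\Delta^\pm:=\max\{\pm\Delta,0\}$.

\subsection{Sturmian measures}

Let $\Sigma:=\{P,Q\}^\Z$. For $s\in[0,1]$, the \emph{Sturmian measure} $m_s$ on $\Sigma$ is the law of the sequence $\eta$ given by
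\begin{equation}\label{eq:mechanical}
\eta_n=P\iff\lfloor ns+\theta\rfloor-\lfloor(n-1)s+\theta\rfloor=1,
\end{equation}
where $\theta$ is uniform in $[0,1)$. We use the following classical facts, which go back to Morse and Hedlund; see \cite[Chapter 2]{Lot02} and \cite{Aig13}.
\begin{itemize}
\item The measure $m_s$ has zero entropy and is invariant under the shift and under reversal. The measure $m_{p/q}$ is carried by the periodic orbit of the Christoffel word with $p$ letters $P$ and $q-p$ letters $Q$.
\item Let $X\subseteq\Sigma$ be a non-empty subshift in which, for every word $w$, at most one of $PwP$ and $QwQ$ occurs. Then $X$ is balanced. It carries exactly one invariant probability measure, and this measure is Sturmian.
\end{itemize}

For $\eta\in\Sigma$ put $y(\eta):=\lim\eta_1\cdots\eta_n(1)\in[1/\phi,\phi]$. For an invariant probability measure $m$ on $\Sigma$ put $c(m):=\int C(\eta_0,y(\eta))\,dm$, and define
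\[N(s):=c(m_s).\]

\begin{prop}\label{prop:sturm}
Every invariant probability measure $m$ on $\Sigma$ satisfies
\begin{equation}\label{eq:excess}
c(m)-\beta-\delta\,m(\eta_0=P)=\int R(\eta_0,y(\eta))\,dm\geq0.
\end{equation}
The integral vanishes for exactly one $m$, which is a Sturmian measure $m_{s(\delta)}$. We have $s(\delta)=1$ for $\delta>0.538$, and $\delta\mapsto s(\delta)$ maps $[-0.54,0.54]$ onto $[0,1]$.
\end{prop}
\begin{proof}
The terms involving $g$ cancel by invariance, which gives \eqref{eq:excess}. Let $X$ be the subshift of sequences all of whose shifts satisfy $R(\eta_0,y(\eta))=0$. For each $y\in J$ one of $R(P,y)$ and $R(Q,y)$ vanishes. So any one-sided sequence can be extended indefinitely to the left by letters with $R=0$, and $X\neq\emptyset$ by compactness.

Suppose that $\eta,\eta'\in X$ read $PwP$ and $QwQ$, respectively, starting at position $0$. Then $y(\eta)>y(\eta')$ and $\Delta(y(\eta))\leq0\leq\Delta(y(\eta'))$, which contradicts Lemma \ref{lem:subaction}. Hence $X$ carries a unique invariant probability measure $m_{s(\delta)}$.

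This measure is the unique minimizer of the continuous functional $c(m)-\delta\,m(\eta_0=P)$ on a compact set, so $s(\delta)$ is continuous in $\delta$. If $\delta>0.538$, then $\Delta<0$ on $[1/\phi,\phi]$, and so $s(\delta)=1$. By symmetry $s(\delta)=0$ for $\delta<-0.538$. The intermediate value theorem completes the proof.
\end{proof}

A sequence $\eta\in\Sigma$ determines a point $d\in\Omega$ with $d_{2n}=0$ and $\omega_{2n-1}\omega_{2n}=\eta_n$ for all $n$. Let $\hat m\in\Inv$ be the average of the image of $m$ and the shift of this image. Then $\int F(x(d))\,d\hat m=c(m)/2$. The measure $\mu_s:=\hat m_s$ is invariant under $\iota$, so
\begin{equation}\label{eq:mus}
v(\mu_s)=v_s,\qquad\lambda_f(\mu_s)=N(s),\qquad N(s(\delta))=2\xi_\delta(v_{s(\delta)}).
\end{equation}
By Proposition \ref{prop:sturm}, $N$ is the upper envelope of a family of affine functions with slopes in $[-0.54,0.54]$. It is therefore convex and Lipschitz. By symmetry $N(1-s)=N(s)$.

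The words of the Markov irrationalities $w(p/q)$ arise from $TV$ at $0/1$ and $T^2V^2$ at $1/2$ by concatenation along the Farey tree. Conjugation by $T$ turns these two words into $Q$ and $PQ$. Hence it turns the word of $w(p/q)$ into the Christoffel word of $m_{p/q}$. Lemma \ref{lem:birkhoff} gives $\Lambda_f(w(p/q))=\lambda_f(\mu_{p/q})$, and therefore
\begin{equation}\label{eq:N}
\tilde\Lambda_f(s)=N(s)\quad\text{for }s\in[0,1/2].
\end{equation}

\section{Minimum over all geodesics}\label{sec:all}

Fix $\delta$ with $|\delta|\leq0.54$, and let $g,\alpha,\beta,\xi$ be as in Section \ref{sec:sturm}. By \eqref{eq:mixed} and \eqref{eq:mus}, a convex combination of $\alpha$ and $\beta$ is at least $1.118$. Hence
\begin{equation}\label{eq:alphabeta}
\alpha,\beta\geq0.57.
\end{equation}

\subsection{Extension of the sub-action}

We extend $g$ to a bounded function on $[0,\infty]$ by
\[g(x):=\begin{cases}g(2)-0.38&\text{if }2<x\leq3,\\ g(1/2)-0.38&\text{if }1/3\leq x<1/2,\\ \min_Jg-1.2&\text{if }x\notin[1/3,3].\end{cases}\]
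Now \eqref{eq:R} makes sense for all $W$ and $x$. By \eqref{eq:cone}, the oscillation of $g$ on $J$ is at most $F(3/2)-F(3)\leq0.461$. So for all $x'\in[0,\infty]$ we have
\begin{equation}\label{eq:osc}
g(x')-g(x)\geq\begin{cases}-1.661&\text{if }x\in[1/3,3],\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:extension}
For $M\in\{P,Q\}$ we have $R(M,x)\geq0$ for all $x\in[0,\infty]$, and $R(M,x)\geq0.38$ if $x\notin[1/3,3]$.
\end{lemma}
\begin{proof}
The claim is known on $J$, so by symmetry we can assume $x>2$. The function
\[Z(s):=F(1+s)+F(2+s)\]
is decreasing for $s\geq0$. We have $F(Vx)\geq F(V2)$ and $Px\in[5/3,2]$. Hence \eqref{eq:cone} gives
\[H_P(x)-H_P(2)\geq Z(1)-Z(2/3)\geq F(2)+F(3)-F(\phi)-F(1+\phi)\geq-0.306.\]
Next, $Qx\in[3/4,1]$, so that $F(Qx)\geq F(3/4)$ and $g(Qx)-g(3/4)\geq F(2)-F(7/4)\geq F(2)-1$. Hence
\[H_Q(x)-H_Q(2)\geq F(x+1)-F(3)+F(2)-1\geq F(x+1)-0.82.\]
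For $x\leq3$ this is at least $-0.375$. Since $H_M(2)-\xi(z(M))\geq g(2)$, we conclude that $H_M(x)-\xi(z(M))$ is at least $g(2)-0.375$ for $x\leq3$, and at least $g(2)-0.82$ for $x>3$. This proves the lemma.
\end{proof}

\subsection{Excursions}

An \emph{excursion} is a word in $T,V$ which, starting from direction $0$, returns to direction $0$ for the first time at its last letter. It has even length, and we cut it into pairs of letters. The \emph{mixed} pairs $P$ and $Q$ preserve the direction, while the \emph{pure} pairs $T^2$ and $V^2$ change it by $2$ and $-2$. An excursion other than $P$ and $Q$ begins and ends with a pure pair.

By \eqref{eq:z}, $\xi(z(W))$ is a sum of contributions of the pairs of $W$, which we call their \emph{values}. The value of a pair depends only on its initial direction and its first letter:
\begin{equation}\label{eq:values}
\begin{array}{c|ccc}
\text{initial direction}&0&2&4\\ \hline
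\text{first letter }T&\alpha&-\beta&-\delta\\
\text{first letter }V&\beta&\delta&-\alpha
\end{array}
\end{equation}
For example, $\zeta^2+\zeta^3=-z(Q)$ and $\zeta^2+\zeta=z(P)-z(Q)$. The next proposition is the key estimate.

\begin{prop}\label{prop:excursion}
For every excursion $W\notin\{P,Q\}$ and every $x\in[0,\infty]$ we have $R(W,x)\geq0$. The inequality is strict unless $Wx\in\{0,\infty\}$.
\end{prop}
\begin{proof}
By symmetry we can assume that $W$ begins with $T^2$. We distinguish two cases.

\medskip
\emph{First case: $W=T^2Q^kV^2$ with $k\geq0$.} Here $\xi(z(W))=\alpha+(k+1)\delta$. Put
\[u:=1+1/x,\qquad s_0:=V^2x=1/(u+1),\qquad s:=Q^ks_0\in[0,1].\]
With $Z$ as in the previous proof, we have
\[C(W,x)=F(u)+F(u+1)+C(Q^k,s_0)+Z(s).\]
Moreover, $Wx=2+s\in[2,3]$ and $Px=1+1/u\in[1,2]$, so \eqref{eq:cone} gives
\[g(Wx)-g(Px)\geq g(2)-0.38-g(1+1/u)\geq F(3)-F(2+1/u)-0.38.\]
Since $C(P,x)=F(u)+F(1+1/u)$ and $F(3)-0.38-\delta\geq-0.331$, we obtain
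\[R(W,x)\geq R(P,x)+F(u+1)-0.331+\big[C(Q^k,s_0)-k\delta+Z(s)-Z(1/u)\big].\]

The bracket is non-negative. For $k=0$ this holds because $s_0\leq1/u$. For $k\geq1$, each of the $2k$ terms of $C(Q^k,s_0)$ is a value of $F$ on $J$, so the bracket is at least
\[k(2F(2)-0.54)+Z(1)-Z(0)\geq1.162+F(3)-F(1)>0.\]
If $x\geq1/3$, then $F(u+1)\geq F(5)\geq0.356$ and $R(P,x)\geq0$. If $x<1/3$, then $R(P,x)\geq0.38$ by Lemma \ref{lem:extension}. In both situations $R(W,x)>0$.

\medskip
\emph{Second case: all other $W$.} Let $k$ be the number of mixed pairs of $W$. We claim that
\begin{equation}\label{eq:claim}
\xi(z(W))\leq1.08\,k.
\end{equation}
Deleting the mixed pairs does not change the values of the pure ones. For some $l\geq0$ it leaves either the word $T^2(T^2V^2)^lT^4$ or the word $T^2(T^2V^2)^lV^2$. By \eqref{eq:values}, their total values are
\[-l(\alpha+\beta)\quad\text{and}\quad\alpha+\delta-l(\alpha+\beta),\]
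respectively. By \eqref{eq:alphabeta} this total is non-positive unless the remaining word is $T^2V^2$. Every mixed pair has value at most $0.54$, so \eqref{eq:claim} follows apart from this exception. If the remaining word is $T^2V^2$, then $W$ contains a pair $P$ with initial direction $2$, because we are not in the first case. This pair and the two pure pairs have total value $\alpha+\delta-\beta=2\delta\leq1.08$. This proves \eqref{eq:claim}.

Let $C_0$ be the contribution of the pure pairs to $C(W,x)$. By \eqref{eq:mixed} and \eqref{eq:claim},
\[R(W,x)\geq C_0+g(Wx)-g(x).\]
If $x\notin[1/3,3]$, then \eqref{eq:osc} gives $R(W,x)\geq C_0\geq F(Wx)$, which suffices. If $x\in[1/3,3]$, it is enough to show that $C_0>1.661$. Each letter increases $\max\{x,1/x\}$ by at most $1$, so the $n$-th letter from the right costs at least $F(3+n)$. If $k=0$, then $W$ has at least six letters and
\[C_0\geq1.78\left(\tfrac14+\tfrac15+\cdots+\tfrac19\right)>1.77.\]
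If $k\geq1$, the pair just before the first mixed pair is pure and is applied to a point of $J$. It therefore costs at least $F(3)+F(4)$. Adding the last pair, we get
\[C_0\geq F(3)+2F(4)+F(5)>1.83.\qedhere\]
\end{proof}

\begin{prop}\label{prop:support}
For $|\delta|\leq0.54$ and $\mu\in\Inv$ we have
\[\int F(x(d))\,d\mu\geq\xi_\delta(v(\mu)).\]
If equality holds, then $\mu$ is a convex combination of $\mu_{s(\delta)}$, $\nu_T$ and $\nu_V$.
\end{prop}
\begin{proof}
By ergodic decomposition we can assume that $\mu$ is ergodic. Both sides vanish for $\nu_T$ and $\nu_V$, so we exclude these two measures. Then $x(d)\notin\{0,\infty\}$ almost surely.

Suppose first that $\mu(d_0=0)=0$. Cut a typical sequence into pairs with initial direction $2$ or $4$. The only possible pure pairs are $T^2$ at direction $2$ and $V^2$ at direction $4$. By \eqref{eq:mixed}, \eqref{eq:alphabeta} and \eqref{eq:values}, the cost of every pair exceeds its value by at least $0.57$. The ergodic theorem gives the strict inequality.

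Suppose now that $\mu(d_0=0)>0$. On the set $\{d_0=0\}$, let $r$ be the first return time and $W=\omega_1\cdots\omega_r$ the corresponding excursion. We have $x(d)=Wx(\sigma^rd)$. The return map preserves the restriction of $\mu$ and $g$ is bounded, so Kac's formula gives
\[\int\big(F(x(d))-\xi(\zeta^{d_0})\big)\,d\mu=\int_{\{d_0=0\}}R\big(W,x(\sigma^rd)\big)\,d\mu.\]
This is non-negative by Lemma \ref{lem:extension} and Proposition \ref{prop:excursion}. If it vanishes, then $W\in\{P,Q\}$ almost surely. In that case $\mu=\hat m$ for an invariant measure $m$ on $\Sigma$, and $m=m_{s(\delta)}$ by Proposition \ref{prop:sturm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:norm}}

Define
\[\|v\|_f:=\sup\big\{2\xi_\delta(\zeta^kv):\ |\delta|\leq0.54,\ k\in\Z\big\}.\]
Applying Proposition \ref{prop:support} to the rotations of $\mu$ and of its reversal, we obtain
\begin{equation}\label{eq:lower}
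\lambda_f(\mu)\geq\|v(\mu)\|_f\quad\text{for all }\mu\in\Inv.
\end{equation}
Together with \eqref{eq:mus} and the surjectivity of $s(\delta)$, this gives $\|\zeta^kv_s\|_f=N(s)>0$ for all $s\in[0,1]$. The function $\|\cdot\|_f$ is convex, positively homogeneous and invariant under $\zeta$, so it is a norm. It is invariant under conjugation because $\overline{v_s}=v_{1-s}$. By \eqref{eq:N} we have $\|v_s\|_f=\tilde\Lambda_f(s)$ for $s\leq1/2$.

After a rotation, any vector is a non-negative multiple of some $v_{s(\delta)}$, where the norm agrees with $2\xi_\delta$. Proposition \ref{prop:support} therefore also shows:
\begin{equation}\label{eq:equality}
\parbox{0.8\textwidth}{if equality holds in \eqref{eq:lower}, then $\mu$ is a convex combination of $\nu_T$, $\nu_V$ and a rotation of some $\mu_s$.}
\end{equation}
Applied to the rotations of the measures $\mu_s$, the same proposition shows that $2\xi_\delta(v)=\|v\|_f$ holds only on the ray through $v_{s(\delta)}$. So each point of the unit sphere has a supporting line that meets the sphere nowhere else, and the norm is strictly convex.

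Let $A\in\Gamma'$ be hyperbolic. Conjugation in $\Gamma$ multiplies $z(A)$ by a power of $\zeta$, preserves $I_f(A)$, and acts on $\TT$ by an isometry. We can thus assume that $A$ is a word of length $n$ containing both $T$ and $V$. As $A\in\Gamma'$, repeating this word gives a point of $\Omega$ of period $n$. The invariant measure $\mu$ on its orbit satisfies
\[n\lambda_f(\mu)=\Re I_f(A)\quad\text{and}\quad nv(\mu)=z(A),\]
so \eqref{eq:lower} is the desired inequality. By \eqref{eq:mus} and \eqref{eq:equality}, equality holds if and only if $A$ is a cyclic permutation of a power of a Christoffel word in $P$ and $Q$. The simple closed geodesics on $\TT$ are exactly those given by the $\Gamma$-conjugates of these Christoffel words; see \cite{Ser85,Aig13}. This completes the proof.\qed

\section{Values attained by the velocity and $\Lambda_f$}\label{sec:values}

We first solve the problem for invariant measures. The upper bound below uses the pairing of terms from \cite[Proposition 4.1]{BHI25a}.

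\begin{prop}\label{prop:body}
The map $\pi:=(v,\lambda_f)$ sends $\Inv$ onto $\K_f$. A point $(v,\lambda)\in\K_f$ is the image of a measure of positive entropy if and only if $\|v\|_f<\lambda<\Lambda_f(\phi)$.
\end{prop}
\begin{proof}
Let $\mu\in\Inv$. Since $(\zeta^{d_0}+\zeta^{d_1})/2$ is always a vertex of $\Hex$, we have $v(\mu)\in\Hex$. Put $X(d):=\max\{x(d),1/x(d)\}$ and $B:=\{X<\phi\}$. On $B$ we have $X=1+1/(X\circ\sigma)$ and $X\circ\sigma>\phi$. Hence $B$ and $\sigma B$ are disjoint, and Lemma \ref{lem:F}$(ii)$ gives $F(X)+F(X\circ\sigma)<2$ on $B$. Outside $B\cup\sigma B$ we have $F(X)\leq1$, with equality only if $X=\phi$. Applying this to $\mu$ and its reversal, we get $\lambda_f(\mu)\leq2=\Lambda_f(\phi)$, with equality only if the letters alternate almost surely. With \eqref{eq:lower} this shows $\pi(\Inv)\subseteq\K_f$. With \eqref{eq:equality} it shows that $h(\mu)=0$ whenever $\lambda_f(\mu)$ equals $\|v(\mu)\|_f$ or $\Lambda_f(\phi)$.

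The convex set $\pi(\Inv)$ contains $\pi(\nu_T)=(0,0)$ and the points $(\zeta^kv_s,N(s))$. So it contains $(v,\|v\|_f)$ for every $v\in\Hex$. Since $N(0)=\Lambda_f(\phi)$, it also contains $\Hex\times\{\Lambda_f(\phi)\}$. Hence it equals $\K_f$.

Finally, let $\|v\|_f<\lambda<\Lambda_f(\phi)$. Then $(v,\lambda)$ lies in the relative interior of a set $\K'$ which is either $\K_f$ or the face of $\K_f$ above a side of $\Hex$. There is a measure $\mu'$ of positive entropy with $\pi(\mu')\in\K'$, namely a rotation of $\hat m$ for the uniform Bernoulli measure $m$ on $\Sigma$. For small $\epsilon>0$ we can write $(v,\lambda)=\epsilon\pi(\mu')+(1-\epsilon)\pi(\mu'')$ with $\mu''\in\Inv$. The measure $\epsilon\mu'+(1-\epsilon)\mu''$ has positive entropy.
\end{proof}

\subsection{From measures to real numbers}

The next two lemmas are instances of the conditional variational principle of multifractal analysis; compare \cite{JJOP10}. We include short proofs adapted to our setting. We write $\lambda_1$ for the functional attached to the constant function $1$. Since $f$ is bounded on the arc, $\lambda_f(\mu)>0$ implies $\lambda_1(\mu)>0$. For a word $W$ of length $n$ put
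\[\pi(W):=\tfrac1n\big(z(W),\Re I_f(W)\big).\]

\begin{lemma}\label{lem:generic}
Let $\mu\in\Inv$ with $\lambda_f(\mu)>0$. The set of irrational $x>0$ with $\pi(A_n)\to\pi(\mu)$ and $I_1(A_n)/n\to\lambda_1(\mu)$ is non-empty and has Hausdorff dimension at least $h(\mu)/\lambda_1(\mu)$.
\end{lemma}
\begin{proof}
Let $\mu'$ be $\mu$ conditioned on $d_0$ being even. It is $\sigma^2$-invariant with entropy $2h(\mu)$, and $\mu$ is the average of $\mu'$ and its shift. For $k\geq1$ choose independent blocks $B_k$, with the law of $(d_0,\ldots,d_{2k})$ under $\mu'$. Form the sequence of directions
\[0,\ast,B_1,\ast,B_2,\ast,\ldots,\]
where each $\ast$ is an odd direction adjacent to both of its neighbors, chosen by a fixed rule. Let $x$ be the random number with these letters, and $\nu$ its law.

The sum over $B_k$ of a function $\varphi$ of finitely many coordinates is $O(k)$ and has mean $2k\int\varphi\,d\mu+O(1)$. The variable $-\log\mu'(B_k)$ has mean $2kh(\mu)+o(k)$ and second moment $O(k^2)$. The first $k$ blocks have total length asymptotic to $k^2$, and $\sum k^2/k^4<\infty$. By Kolmogorov's strong law of large numbers, almost surely the empirical measures of our sequence tend to $\mu$, and its first $n$ terms have probability $e^{-nh(\mu)+o(n)}$. As $\lambda_f(\mu)>0$, the letters are not eventually constant, so $x$ is irrational. By \eqref{eq:z} and Lemma \ref{lem:birkhoff}, almost surely $x$ belongs to the set in the statement and
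\[\nu([A_n])=e^{-nh(\mu)+o(n)},\qquad\operatorname{length}[A_n]=e^{-n\lambda_1(\mu)+o(n)}.\]

By Egorov's theorem these estimates are uniform on a subset $X$ of positive measure. Fix $\epsilon>0$. For large $n$, an interval $I$ of length $e^{-n(\lambda_1(\mu)+\epsilon)}$ meets at most three of the intervals $[A_n]$ with $x\in X$. Hence $\nu(X\cap I)\leq3e^{-n(h(\mu)-\epsilon)}$, and the mass distribution principle gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $K\subset\C\times(0,\infty)$ be a compact convex set that meets $\K_f$. The set of irrational $x>0$ for which $\pi(A_n)$ has a limit point in $K$ has Hausdorff dimension at most
\[\max\{h(\mu)/\lambda_1(\mu):\ \pi(\mu)\in K\}.\]
\end{lemma}
\begin{proof}
The maximum is attained by upper semicontinuity. Let $t$ be larger than it. By compactness there is $\epsilon>0$ such that $h(\mu)-t\lambda_1(\mu)<-\epsilon$ whenever $\pi(\mu)$ is within $2\epsilon$ of $K$. Let $\mathcal W_n$ be the set of words $W$ of length $n$ with $\pi(W)$ within $\epsilon$ of $K$. If it is non-empty, put
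\[Z_n:=\sum_{W\in\mathcal W_n}e^{-tI_1(W)},\qquad p_W:=e^{-tI_1(W)}/Z_n.\]
Append to each $W$ two letters if $n$ is even, and three if $n$ is odd, so that it leads from direction $0$ back to direction $0$. Concatenate these words independently with probabilities $p_W$, and average over shifts. This gives a measure $\rho_n\in\Inv$. By \eqref{eq:z} and Lemma \ref{lem:birkhoff},
\[\pi(\rho_n)=\sum_W p_W\pi(W)+o(1),\qquad h(\rho_n)-t\lambda_1(\rho_n)=\frac{\log Z_n}{n}+o(1).\]
Since $K$ is convex, $\pi(\rho_n)$ is within $2\epsilon$ of $K$ for large $n$. Using Lemma \ref{lem:birkhoff} again, we get $\sum_{W\in\mathcal W_n}(\operatorname{length}[W])^t\leq e^{-\epsilon n/2}$ for large $n$. Every $x$ in the statement has $A_n\in\mathcal W_n$ infinitely often, so these points form a set of $t$-dimensional Hausdorff measure zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

Given an irrational $x>0$, choose $d\in\Omega$ with $d_0=0$ and $x(d)=x$. Every limit point of the empirical measures of $d$ is invariant. By \eqref{eq:z}, Lemma \ref{lem:birkhoff} and Proposition \ref{prop:body}, all limit points of the bounded sequence $\pi(A_n)$ therefore lie in $\K_f$. This proves the two inequalities, and shows that $E_f(v,\lambda)$ is empty for $(v,\lambda)\notin\K_f$.

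If $(v,\lambda)\in\K_f$ and $\lambda>0$, then $E_f(v,\lambda)\neq\emptyset$ by Proposition \ref{prop:body} and Lemma \ref{lem:generic}. The only remaining point is $(0,0)$. Almost every $x$ has $\Lambda_f(x)=0$ by \cite[Remark 1.5]{BHI25a}, and the inequality just proved shows that such an $x$ has velocity $0$. Hence $E_f(0,0)$ has full measure in $(0,\infty)$.\qed

\subsection{Proof of Theorem \ref{thm:dimension}}

For $(v,\lambda)\in\K_f$ with $\lambda>0$, Lemmas \ref{lem:generic} and \ref{lem:cover} give
\begin{equation}\label{eq:dimension}
\dim_HE_f(v,\lambda)=\max\left\{\frac{h(\mu)}{\lambda_1(\mu)}:\ \mu\in\Inv,\ v(\mu)=v,\ \lambda_f(\mu)=\lambda\right\}.
\end{equation}
The first statement now follows from Proposition \ref{prop:body}, since $E_f(0,0)$ has dimension $1$.

Let $D(\lambda):=\dim_H\{\Lambda_f=\lambda\}$, so that $D(0)=1$. For $\lambda>0$, the same lemmas with $K=\Hex\times\{\lambda\}$ show that $D(\lambda)$ is the maximum of $h/\lambda_1$ on $\{\lambda_f=\lambda\}$. In particular $D(\Lambda_f(\phi))=0$, and $D$ is upper semicontinuous. Mixing a measure with $\nu_T$ decreases $\lambda_f$ and preserves $h/\lambda_1$, so $D$ is non-increasing. Mixing with a small multiple of $\mu_0$ increases $\lambda_f$, unless it is already maximal, and changes $h/\lambda_1$ only slightly. It follows that $D$ is continuous on $(0,\Lambda_f(\phi)]$.

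Lemma \ref{lem:cover} with $K=\Hex\times[\lambda,\Lambda_f(\phi)]$ gives $\dim_H\{\Lambda_f\geq\lambda\}\leq D(\lambda)$. The badly approximable numbers have $\Lambda_f>0$ by \cite[Remark 4.6]{BHI25a}, and they form a set of dimension $1$ by Jarn\'{\i}k's theorem. Hence $D(\lambda)\to1$ as $\lambda\to0$.

It remains to see that $D$ is strictly decreasing. By \cite[Theorem 1.1 and Proposition 1.2]{KS07a}, for each $\chi>0$ the set of $x$ with $-\frac1n\log\operatorname{length}[A_n]\to\chi$ has dimension less than $1$. Lemmas \ref{lem:birkhoff} and \ref{lem:generic} then show that $D(\lambda)<1$ for $\lambda>0$. So there is a measure with $h/\lambda_1>D(\lambda)$. Given $0<\lambda'<\lambda$, we mix a small multiple of it with a maximizer for $D(\lambda)$. The result has $\lambda_f>\lambda'$ and $h/\lambda_1>D(\lambda)$. Therefore $D(\lambda')>D(\lambda)$.\qed

\section{Differentiability of $\tilde\Lambda_f$}\label{sec:diff}

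Write $y(s,\theta)$ for the point $y(\eta)$ of the sequence \eqref{eq:mechanical}. The number of letters $P$ among $\eta_1,\ldots,\eta_n$ is $\lfloor ns+\theta\rfloor$. Looking at the first letter where two such sequences differ, we see that $y(s,\theta)$ is non-decreasing in both variables. Note also that $\eta_0=P$ if and only if $\theta<s$.

\begin{prop}\label{prop:corner}
The function $N$ is not differentiable at any rational $s=p/q\in(0,1)$.
\end{prop}
\begin{proof}
Choose $\delta$ with $s(\delta)=s$. For $s'\in[0,1]$, formula \eqref{eq:excess} reads
\[N(s')-N(s)-\delta(s'-s)=\int_0^{s'}\Delta^+(y(s',\theta))\,d\theta+\int_{s'}^1\Delta^-(y(s',\theta))\,d\theta.\]
Put $y_+:=y(s,s)$ and $y_-:=y(s,s-1/q)$. The first $q-1$ letters of the corresponding sequences contain $p$ and $p-1$ letters $P$, so $y_-<y_+$. The function $y(s,\cdot)$ is constant on $[s-1/q,s)$, so $y(s,\theta)\leq y_-$ for $\theta<s$.

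Keep only the values of $\theta$ between $s$ and $s'$ in the integrals. By monotonicity, the right-hand side is at least $(s'-s)\Delta^+(y_+)$ if $s'>s$, and at least $(s-s')\Delta^-(y_-)$ if $s'<s$. Hence the right derivative of $N$ at $s$ exceeds the left one by at least
\[\Delta^+(y_+)+\Delta^-(y_-)\geq\Delta(y_+)-\Delta(y_-)>0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:atomic}
The positive measure $N''$ on $(0,1)$ is concentrated on the rational numbers.
\end{prop}
\begin{proof}
In $N(s)=\int_0^1C(\eta_0,y(s,\theta))\,d\theta$ replace $y(s,\theta)$ by $\eta_1\cdots\eta_{n-1}(1)$, and call the result $N_n(s)$. Then $|N-N_n|=O((4/9)^n)$ uniformly. The word $\eta_0\cdots\eta_{n-1}$ is determined by the position of $\theta$ among the points $-ks$ modulo $1$, for $-1\leq k\leq n-1$. Let $r<r'$ be consecutive fractions with denominator at most $n$. For $s\in(r,r')$ these points are distinct, so they keep their order and move affinely. Hence $N_n$ is affine on $(r,r')$.

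Put $\epsilon:=(2/3)^n$. The slopes of the chords of $N$ over $[r,r+\epsilon]$ and $[r'-\epsilon,r']$ differ from the slope of $N_n$ by $O(\epsilon)$. By convexity, $N''([r+\epsilon,r'-\epsilon])=O(\epsilon)$. There are at most $n^2$ such intervals. By the Borel--Cantelli lemma, $N''$-almost every $s$ is within $(2/3)^n$ of a fraction $r_n$ of denominator at most $n$, for all large $n$. Distinct fractions $r_n$ and $r_{n+1}$ would be at least $(n+1)^{-2}$ apart. So $r_n$ is eventually constant and $s$ is rational.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regularity}}

By Propositions \ref{prop:corner} and \ref{prop:atomic}, $N''$ is a sum of positive point masses, one at each rational number in $(0,1)$. Since $\|r\zeta^kv_s\|_f=rN(s)$ for $r>0$, and by \eqref{eq:N}, this proves the theorem except in the directions of the vertices of $\Hex$. For $0.538<\delta\leq0.54$ the distinct linear forms $2\xi_\delta$ all support the norm at $v_1$. Hence the norm is not differentiable in these directions either.\qed

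\section{Crossing geodesics}\label{sec:crossing}

The failure of the triangle inequality is caused by the pole of $f$ at the cusp. Formula \eqref{eq:F} defines $F$ on all of $\R$, and $F'(x)=O((1+|x|)^{-2})$. The function $F$ is odd, because $f(e^{i(\pi-t)})=f(e^{it})$.

\begin{lemma}\label{lem:cusp}
If $f$ is not constant, then $\sum_{n\in\Z}F'(s+n)<0$ for some irrational $s\in(0,1)$.
\end{lemma}
\begin{proof}
Write $f(\tau)=\sum_kc_ke^{2\pi ik\tau}$. We have $\sum_n(\tau-s-n)^{-2}=-4\pi^2\sum_{k\geq1}ke^{2\pi ik(\tau-s)}$ and $\zeta^2=\zeta-1$. Hence \eqref{eq:F} gives
\[\sum_{n\in\Z}F'(s+n)=4\pi^2\Re\sum_{k\geq1}kc_{-k}e^{-2\pi iks}.\]
As $f$ has a pole at the cusp, this is a non-zero trigonometric polynomial with mean zero. It is therefore negative on an interval.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crossing}}

If the axes of $A$ and $B$ meet at $\tau$, then $AB$ moves $\tau$ by at most $I_1(A)+I_1(B)$. This proves the inequality for constant $f$.

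Let $f$ be non-constant. Take $s$ as in Lemma \ref{lem:cusp} and define $x_0>0$ by $Vx_0=s$. Let $W$ consist of the first $n$ letters of $x_0$, and put
\[U:=WW^t,\quad X:=TV^nT^nV,\quad Y:=VT^nV^nT,\quad A:=UX,\quad B:=UY.\]
The matrices $U,X,Y$ are symmetric. So the transposes of $A$, $B$ and $AB$ are cyclic permutations of these words, and $\Re I_f=2S$ on each of them by \eqref{eq:formula}. The repelling fixed points of $A$ and $B$ are $-1/x_{XU}$ and $-1/x_{YU}$. Since $X$ begins with $T$ and $Y$ with $V$, we have
\[-1/x_{YU}<-1<-1/x_{XU}<0<x_B<x_A.\]
Thus the axes of $A$ and $B$ cross.

Now let $n\to\infty$. The interval $[W]$ shrinks to $x_0$. The maps $A$ and $B$ send it into itself, with derivatives tending to $0$. The points $x_{AB}=Ax_{BA}$ and $x_{BA}=Bx_{AB}$ lie in $[x_B,x_A]$, so with $\epsilon:=x_A-x_B$ we have
\begin{equation}\label{eq:close}
x_{AB}=x_A+o(\epsilon),\qquad x_{BA}=x_B+o(\epsilon).
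\end{equation}

Suppose that a word $M$ of length $k$ sends the vector $(x,1)$ to $(p,q)$. Then $p+q\geq k\min\{x,1\}$, and the derivative of $F(Mx)$ is $F'(p/q)/q^2=O(k^{-2})$, uniformly for $x$ near $x_0$. Hence, up to $O(1/n)$, only the last $n+1$ letters of $A$ and $B$ contribute to the derivatives of their costs. These letters cost
\[\sum_{k=0}^nF(Vx+k)\quad\text{and}\quad\sum_{k=0}^nF(1-Vx+k)=-\sum_{k=-n-1}^{-1}F(Vx+k),\]
respectively. Therefore, uniformly for $x\in[W]$,
\[\partial_xC(A,x)\to D_A:=\sum_{k\geq0}\frac{F'(s+k)}{(1+x_0)^2},\qquad\partial_xC(B,x)\to D_B:=-\sum_{k<0}\frac{F'(s+k)}{(1+x_0)^2}.\]
By the choice of $s$ we have $D_A-D_B<0$. Finally, $S(AB)=C(A,x_{BA})+C(B,x_{AB})$, so \eqref{eq:close} gives
\begin{align*}
S(A)+S(B)-S(AB)&=\big(C(A,x_A)-C(A,x_{BA})\big)-\big(C(B,x_{AB})-C(B,x_B)\big)\\
&=\epsilon\,\big(D_A-D_B+o(1)\big).
\end{align*}
This is negative for large $n$, which proves the theorem.\qed

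\section*{Appendix}

\subsection*{A.1.~Proof of Lemma \ref{lem:F}$(i)$--$(iii)$}

The function $F$ is a positive average of the functions
\[F_k(x):=\frac{1}{x+1/x-k},\qquad k=2\cos t\in[-1,1],\]
up to a constant factor, so it is enough to treat each $F_k$. Item $(i)$ is clear. Put $G(p,q):=p^2-kpq+q^2$. The derivatives of $F_k(u)$, $F_k(1+1/u)$ and $F_k(2+1/u)$ with respect to $u$ are
\[-\frac{u^2-1}{G(u,1)^2},\qquad\frac{2u+1}{G(u+1,u)^2},\qquad\frac{(u+1)(3u+1)}{G(2u+1,u)^2}.\]
Let $G_1:=G(u+1,u)/G(u,1)$ and $G_2:=G(2u+1,u)/G(u,1)$, and put
\[r_1:=\frac{2u+1}{u^2-1}\cdot\frac1{G_1^2},\qquad r_2:=\frac{3u+1}{u-1}\cdot\frac1{G_2^2}.\]
We need $r_1<1$ for $u\geq4/3$, and $r_1+r_2<1$ for $u\in[3/2,3]$. The first factors of $r_1$ and $r_2$ are decreasing in $u$. The quotients $G_1$ and $G_2$ are monotone in $k$, so it suffices to bound them for $k=\pm1$.

For $k=1$ and $k=-1$, the quotient $G_1$ equals $\frac{u^2+u+1}{u^2-u+1}$ and $\frac{3u^2+3u+1}{u^2+u+1}$. The first expression decreases to $1$, and takes the values $93/37$ at $7/4$ and $13/7$ at $3$. The second increases, and takes the value $93/37$ at $4/3$. Hence on the intervals $[4/3,7/4]$, $[7/4,3]$ and $[3,\infty)$ we have, respectively,
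\[G_1\geq5/2,\ 13/7,\ 1\qquad\text{and}\qquad r_1\leq0.76,\ 0.64,\ 7/8.\]
This proves $(ii)$.

The two values of $G_2$ are $\frac{3u^2+3u+1}{u^2-u+1}$ and $\frac{7u^2+5u+1}{u^2+u+1}$. Both are at least $5$ on $[3/2,3]$, since there $u^2-4u+2\leq0$ and $u^2\geq2$. Thus $r_1+r_2\leq0.512+0.44$ on $[3/2,7/4]$, and $r_1+r_2\leq0.64+1/3$ on $[7/4,3]$. This proves $(iii)$.

\subsection*{A.2.~Proof of Lemma \ref{lem:F}$(iv)$}

Put $y:=x+1/x$, which equals $\sqrt5$ at $x=\phi$. Averaging the integrand of \eqref{eq:F} over $t$ and $\pi-t$, we get
\[F(x)=\int_{\pi/3}^{2\pi/3}f(e^{it})\sin t\,\frac{y}{y^2-4\cos^2t}\,dt.\]
So $F(x)=F(x)/F(\phi)$ is a weighted mean of the numbers $\frac{y(5-\kappa)}{\sqrt5\,(y^2-\kappa)}$ with $\kappa\in[0,1]$. They are monotone in $\kappa$, hence $F(x)$ lies between
\[\frac{\sqrt5}{y}\quad\text{and}\quad\frac{4y}{\sqrt5\,(y^2-1)}.\]
Evaluating these two expressions gives the table. After multiplication by $x$ they become
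\[\frac{\sqrt5\,x^2}{x^2+1}\quad\text{and}\quad\frac4{\sqrt5}\cdot\frac{x^2+1}{x^2+1+x^{-2}}.\]
Both are increasing and exceed $1.78$ at $x=4$. This completes the proof of the lemma.

\end{document}
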